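\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\title{Short proofs for interval non-edge-colorable bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge-coloring is an interval coloring if the colors at each
vertex are consecutive integers. Jensen and Toft asked whether a
bipartite graph of maximum degree between $4$ and $12$ can fail to have
such a coloring. Petrosyan and Khachatrian showed that it can, and gave
three non-colorable bipartite graphs with $20,19,21$ vertices and
maximum degree $11,12,13$. In this paper we prove their theorem for the
same three graphs, replacing the edge-by-edge case analysis for the
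first two by a count of the edges of one color. A similar count gives a
still shorter answer to the question of Jensen and Toft: for every
$\Delta\geq 9$, we construct a simple bipartite graph with $2\Delta+3$
vertices and maximum degree $\Delta$ which has no interval coloring.
\end{abstract}

\section{Introduction}

All graphs below are finite and simple, unless they are called
multigraphs. We write $V(G)$, $E(G)$ and $\Delta(G)$ for the vertex set,
the edge set and the maximum degree of a graph $G$, and $[a,b]$ for the
set of integers $k$ with $a\leq k\leq b$.

Given a proper edge-coloring of $G$ by integers, let $S(v)$ be the set
of colors on the edges at a vertex $v$. We say that $v$ \emph{sees} the
colors in $S(v)$. The coloring is an \emph{interval coloring} if every
$S(v)$ consists of consecutive integers, and $\mathfrak{N}$ denotes the
class of graphs that have an interval coloring. It is customary to
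require also that the colors used be exactly $1,\ldots,t$ for some $t$.
We drop this requirement, which does not change $\mathfrak{N}$. We are
then free to \emph{shift} all colors by $k\mapsto k+m$, or to
\emph{reflect} them by $k\mapsto m-k$.

Interval colorings go back to Asratian and Kamalian \cite{AK}. Hansen
\cite{H} proved that $\mathfrak{N}$ contains every bipartite graph of
maximum degree at most $3$. The first published bipartite graph outside
$\mathfrak{N}$, due to Sevast'janov \cite{S}, has maximum degree $21$.
Erd\H{o}s found one of maximum degree $13$ (see \cite{JT}), and Jensen
and Toft \cite{JT} asked about the remaining degrees.

\begin{problem}\label{prob:JT}
Does $\mathfrak{N}$ contain all bipartite graphs whose maximum degree
lies in $[4,12]$?
\end{problem}

Petrosyan and Khachatrian \cite{PK} gave a negative answer. Their main
result is the following; the three graphs are defined in Section~2.

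\begin{theorem}[\cite{PK}]\label{thm:main}
The bipartite graphs $\widehat{K}'_{3,4}$, $\widehat{K}_{2,2,2}$ and
$Erd(2,2,2,2,2,2,1)$, which have $20,19,21$ vertices and maximum degree
$11,12,13$, respectively, do not belong to $\mathfrak{N}$.
\end{theorem}

They also found bipartite multigraphs outside $\mathfrak{N}$ of every
maximum degree $\Delta\geq 9$, and asked for a simple example with
$\Delta\leq 10$. We know of no earlier such example, and of no simpler
proof of Theorem~\ref{thm:main} than the one in \cite{PK}. For the first
two graphs, that proof runs through the possible positions of the least
and the greatest color at the vertex of maximum degree. It determines
the colors around a cycle of length eight, and then propagates them
from edge to edge, with further branching, until two of them clash.

In the present paper we count the edges of one color instead.
Section~2.1 answers Problem~\ref{prob:JT} in a few lines, by new examples
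of every maximum degree $\Delta\geq 9$. For $\Delta=11,12,13$ these have
more vertices than the graphs of Theorem~\ref{thm:main}, so Sections~2.2
and~2.3 prove that theorem exactly as stated. The proofs use no earlier
results and no computer.

Several ideas are borrowed. The graphs of Sections~2.2 and~2.3 are those
of \cite{PK}, and as there we start from the extreme colors at the vertex
of maximum degree. The argument of Section~2.3 is the one in \cite{PK};
it is already very short and is included for completeness. The graphs of
Section~2.1 arise from the parachute multigraphs of \cite{PK} when a
vertex of degree $\Delta$ is replaced by $K_{\Delta-1,\Delta}$, an
operation used by Meredith \cite{M} for edge-colorings of regular
graphs. Reducing an interval coloring modulo $\Delta$ is due to Asratian
and Kamalian \cite{AK}.

\section{Bipartite graphs without interval colorings}

\subsection{Counterexamples by complete bipartite graphs}

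For $\Delta\geq 9$, define a graph $M_{\Delta}$ as follows. Take a
complete bipartite graph with parts $A$ and $B$, where $|A|=\Delta-1$
and $|B|=\Delta$, and partition $B$ into sets $B_1,B_2,B_3$ of size at
least $3$. Add four vertices $v_1,v_2,v_3,w$, and join each $v_i$ to $w$
and to all vertices of $B_i$.

The graph $M_{\Delta}$ is connected and bipartite, with parts
$A\cup\{v_1,v_2,v_3\}$ and $B\cup\{w\}$. It has $2\Delta+3$ vertices.
Those in $A\cup B$ have degree $\Delta$, and the other four have smaller
degree.

\begin{theorem}\label{thm:nine}
If $\Delta\geq 9$, then $M_{\Delta}\notin\mathfrak{N}$.
\end{theorem}

\begin{proof}
Assume that $M_{\Delta}$ has an interval coloring, shifted so that
$S(w)=\{-1,0,1\}$. Each $S(v_i)$ is an interval of at least four
integers that meets $\{-1,0,1\}$, so it contains $2$ or $-2$,
necessarily on an edge to $B$. Hence two of the edges between $B$ and
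$\{v_1,v_2,v_3\}$ have the same color $c$.

On the other hand, every vertex of $A\cup B$ sees exactly one color
congruent to $c$ modulo $\Delta$. Thus exactly $\Delta$ edges at $B$
have such a color, and $\Delta-1$ of them end in $A$. Only one is left
to end in $\{v_1,v_2,v_3\}$, a contradiction.
\end{proof}

In particular, $M_9$ has $21$ vertices and maximum degree $9$. Together
with $M_{10}$, it answers the question of \cite{PK} mentioned above.

\subsection{Counterexamples by subdivided graphs}

Given a graph $G$, subdivide each edge $e$ by a vertex $w_e$, and join
all the vertices $w_e$ to one new vertex $u$. The result is a bipartite
graph $\widehat{G}$ with $|V(G)|+|E(G)|+1$ vertices, in which $u$ has
degree $|E(G)|$ and the vertices of $G$ keep their degrees. Let
$\widehat{G}'$ be obtained from $\widehat{G}$ by deleting any one edge
at $u$. Both $K_{2,2,2}$ and $K_{3,4}$ have $12$ edges, so
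$\widehat{K}_{2,2,2}$ and $\widehat{K}'_{3,4}$ have the orders and
maximum degrees stated in Theorem~\ref{thm:main}.

Consider an interval coloring of $\widehat{G}$ or $\widehat{G}'$. If $x$
is an end of an edge $e\in E(G)$, the \emph{color of $e$ at $x$} is the
color of $xw_e$. For $k\in S(u)$, let $e_k$ be the edge $e\in E(G)$ for
which $uw_e$ has color $k$. Since $w_e$ has degree at most $3$,
\begin{equation}\label{eq:two}
\text{the colors at $w_e$ are distinct and differ by at most $2$.}
\end{equation}
So the colors of $e_k$ at its two ends lie in $[k-2,k+2]$, the smaller
one is at most $k+1$, and the larger one is at least $k-1$.

\begin{lemma}\label{lem:count}
Let $c$ be an integer, and let $X,Y\subseteq V(G)$ be disjoint sets with
$\max S(x)\leq c\leq\min S(y)$ for all $x\in X$ and $y\in Y$. If at most
$m$ vertices of $X\cup Y$ see $c$, then $G$ has at most $m+1$ edges
between $X$ and $Y$.
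\end{lemma}

\begin{proof}
For each such edge $e$, the interval $S(w_e)$ contains a color $\leq c$
and a color $\geq c$, so it contains $c$. The edges of color $c$
therefore match these vertices $w_e$ to distinct vertices of
$X\cup Y\cup\{u\}$ that see $c$.
\end{proof}

\begin{theorem}\label{thm:222}
The graph $\widehat{K}_{2,2,2}$ has no interval coloring.
\end{theorem}

\begin{proof}
Assume that it has one, shifted so that $S(u)=[1,12]$. Write $e_1=xy$,
where the color of $e_1$ is at most $2$ at $x$ and at most $3$ at $y$.
Let $z\notin\{x,y\}$ be an end of $e_2$; it sees a color $\leq 4$. As
$K_{2,2,2}$ is $4$-regular,
\[
\max S(x)\leq 5,\qquad \max S(y)\leq 6,\qquad \max S(z)\leq 7.
\]
In the same way, $e_{12}$ and $e_{11}$ give three vertices $x',y',z'$,
each seeing a color $\geq 9$, with
\[
\min S(x')\geq 8,\qquad \min S(y')\geq 7,\qquad \min S(z')\geq 6.
\]
None of $x,y,z$ sees a color $\geq 9$, so we have named all six vertices
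of $K_{2,2,2}$. Hence each vertex of $X=\{x,y\}$ has at least two of its
four neighbors in $Y=\{x',y',z'\}$. This gives four edges between $X$
and $Y$, while in $X\cup Y$ only $y$ and $z'$ can see $6$, contrary to
Lemma~\ref{lem:count} with $c=6$.
\end{proof}

\begin{theorem}\label{thm:34}
Neither $\widehat{K}'_{3,4}$ nor $\widehat{K}_{3,4}$ has an interval
coloring.
\end{theorem}

\begin{proof}
Assume that one of them has an interval coloring, shifted so that
$[1,11]\subseteq S(u)$. Call the three vertices of degree $4$ in
$K_{3,4}$ \emph{rows}, and the four vertices of degree $3$
\emph{columns}. A row sees only colors $\geq 5$ or only colors $\leq 7$.
The reflection $k\mapsto 12-k$ exchanges these two properties and
preserves $[1,11]$, so we may assume that two rows $p,q$ see only colors
$\geq 5$.

The edges $e_1$ and $e_2$ have colors $\leq 4$ at their ends, so both
contain the third row $r$; write $e_1=ra$ and $e_2=rb$. Since $r$ and
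$a$ see colors $\leq 3$, we have $\max S(r)\leq 6$ and
$\max S(a)\leq 5$. The edge $e_{11}$ has colors $\geq 9$ at its ends, so
it avoids $r$; say $e_{11}=ps$. Then $\min S(p)\geq 6$ and
$\min S(s)\geq 7$.

Suppose first that $r$ sees a color $\leq 2$, so that $\max S(r)\leq 5$.
By \eqref{eq:two}, the color of $rs$ at $s$ is at most $7$, whence
$\max S(s)\leq 9$. Thus $e_{11}$ has its color $\geq 10$ at $p$, and
$\min S(p)\geq 7$. Now two edges join $X=\{r,a\}$ to $Y=\{p,s\}$, and
none of these vertices sees $6$, contrary to Lemma~\ref{lem:count} with
$c=6$.

So $r$ sees only colors $\geq 3$. Then the colors of $e_1$ and $e_2$ at
$r$ are $3$ and $4$, respectively, and their colors at $a$ and $b$ are
at most $2$ and $3$. Hence $\max S(a)\leq 4$ and $\max S(b)\leq 5$. Now
four edges join $X=\{a,b\}$ to $Y=\{p,q\}$, and among these vertices
only $b$ and $q$ can see $5$, contrary to Lemma~\ref{lem:count} with
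$c=5$.
\end{proof}

\subsection{A counterexample by the Fano plane}

The Fano plane has seven points and seven lines. Each line has three
points, each point is on three lines, and any two lines meet. The graph
$Erd(2,2,2,2,2,2,1)$ has a vertex for each point, two vertices for each
of six lines, one vertex for the seventh line, and a vertex $u$. Each of
the $13$ line vertices is joined to $u$ and to the three points of its
line. This graph is bipartite and has $21$ vertices. The degree of $u$
is $13$, line vertices have degree $4$, and points have degree at
most~$6$.

\begin{theorem}\label{thm:fano}
The graph $Erd(2,2,2,2,2,2,1)$ has no interval coloring.
\end{theorem}

\begin{proof}
Assume that it has one, shifted so that $S(u)=[1,13]$. The line vertex
joined to $u$ by color $1$ sees only colors $\leq 4$, and the one joined
to $u$ by color $13$ sees only colors $\geq 10$. Some point is adjacent
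to both. It sees all seven colors of $[4,10]$, although its degree is at
most $6$.
\end{proof}

Theorems~\ref{thm:222}, \ref{thm:34} and~\ref{thm:fano} together prove
Theorem~\ref{thm:main}.

\section{Problems}

Theorem~\ref{thm:nine} reduces the degrees left open by Jensen and Toft
to the range that was left open for multigraphs in \cite{PK}.

\begin{problem}
Does $\mathfrak{N}$ contain all bipartite graphs whose maximum degree
lies in $[4,8]$?
\end{problem}

Khachatrian and Mamikonyan \cite{KM} verified by computer that all
bipartite graphs with at most $15$ vertices belong to $\mathfrak{N}$. In
view of Theorem~\ref{thm:222}, the least order of a bipartite graph
outside $\mathfrak{N}$ is therefore between $16$ and $19$. Our arguments
do not settle the following question from \cite{PK}.

\begin{problem}
Does $\mathfrak{N}$ contain all bipartite graphs with at most $18$
vertices?
\end{problem}

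\end{document}
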